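# Tsygan formality as the transpose of Kontsevich formality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dolgushev's formality theorem for the Hochschild chains of a smooth manifold, including its functoriality. The only non-elementary input is Kontsevich's morphism for cochains on Euclidean space. After one variable is added, every polyvector field lifts to a divergence-free one, and the morphism for chains is then the transpose of the derivative of Kontsevich's morphism. We globalize using the Poincaré lemma near the diagonal of $M\times M$. Neither Shoikhet's theorem nor Fedosov resolutions are used.

## 1. The theorem and what is new

A smooth manifold $M$ of dimension $N$ has two differential graded Lie algebras (DGLAs), each with a module.

**Polyvector fields and forms.** $T(M)$ has the $(k+1)$-vector fields in degree $k$, and $\Omega(M)$ has the $m$-forms in degree $-m$. Both have zero differential. The action and the Schouten bracket are given by
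$$L_\gamma=[d,\iota_\gamma],\qquad \iota_{[\gamma,\zeta]}=(-1)^{|\gamma|}[L_\gamma,\iota_\zeta],\tag{1}$$
where $\iota$ is contraction and $\iota_{\gamma\wedge\zeta}=\iota_\gamma\iota_\zeta$.

**Cochains and chains.** $D(M)$ has the polydifferential operators with $k+1$ arguments in degree $k$. For $|P|=k$ and $|Q|=l$,
$$[P,Q]=P\bullet Q-(-1)^{kl}Q\bullet P,\qquad P\bullet Q=\sum_{r=0}^k(-1)^{rl}P\circ(1^{\otimes r}\otimes Q\otimes1^{\otimes (k-r)}).$$
The degree $-m$ part of $C(M)$ consists of the $\infty$-jets along the diagonal of functions on $M^{m+1}$. The action is zero for $k>m$. Otherwise it is
$$\begin{aligned}R_P(a_0\otimes\dots\otimes a_m)={}&\sum_{i=1}^{m-k}(-1)^{ki}\,a_0\otimes\dots\otimes P(a_i,\dots,a_{i+k})\otimes\dots\otimes a_m\\&+\sum_{r=0}^{k}(-1)^{m(j+1)}P(a_{j+1},\dots,a_m,a_0,\dots,a_r)\otimes a_{r+1}\otimes\dots\otimes a_j,\end{aligned}\tag{2}$$
where $j=m-k+r$. The differentials are $\partial_H=[\mu,\cdot\,]$ and $b=R_\mu$, where $\mu$ is the product of functions.

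The following was conjectured by Tsygan [Ts] and is Theorem 1 of Dolgushev's thesis [D].

**Theorem.** *For every smooth manifold $M$ with a torsion-free connection $\nabla$ there is a diagram*
$$\begin{array}{ccccccc}T(M)&\to&\mathcal L_1&\to&\mathcal L_2&\leftarrow&D(M)\\ \Omega(M)&\to&\mathcal M_1&\leftarrow&\mathcal M_2&\leftarrow&C(M)\end{array}$$
*in which each column is a DGLA with a dg module. The upper arrows are $L_\infty$-quasi-isomorphisms. Each lower arrow is a quasi-isomorphism of $L_\infty$-modules over the source of the arrow above it. All terms and arrows are functorial for diffeomorphisms of pairs $(M,\nabla)$.*

### Previous proofs

Kontsevich [K] proved formality for cochains. Shoikhet [Sh] proved it for chains on $\mathbb R^N$. Dolgushev [D] globalized the two local morphisms using Fedosov resolutions. This remains the standard route: the extensions to cyclic chains [W], to Lie algebroids [CRV] and, in 2026, to dg manifolds [LSX] all take Shoikhet's theorem as input. The other route [DTT] proves a stronger statement about homotopy calculi and needs operadic formality theorems.

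### What is new

The theorem is known, and the contribution is the proof. To my knowledge, the deduction of chain formality from Kontsevich's morphism, by formula (7) below, is new. The table lists what each proof needs beyond Kontsevich's local theorem.

| Step | Proof in [Sh] and [D] | This proof |
|---|---|---|
| Local morphism for chains | New compactified configuration spaces, new weights, and a second Stokes argument | Integration by parts |
| Its vanishing on linear vector fields | A further computation of integrals | Immediate from the cochain case |
| Resolutions | Recursions for a flat connection, a homotopy and flat sections | The Poincaré lemma |
| Outer arrows respect brackets and actions | Four separate propositions | True by definition |

Several ingredients are borrowed, and they are proved again here.

- The divergence-free lift is the lift to the algebra of densities studied by Khudaverdian–Voronov [KV] and Biggs [B].
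- Lemma 2 and its method are due to Felder–Shoikhet [FS] for a constant volume form; see also [WC]. We need it for an exponential volume form.
- The pairings of §3.3 appear in Cattaneo–Felder–Willwacher [CFW], who use them to dualize an already known morphism for chains.
- Twisting, and gluing by the vanishing properties, come from [K, §7] and [D]. The exponential map is used in the formal setting in [CF] and [LS]. Our resolution is a smooth version of the de Rham complex of a jet bundle.

## 2. Preliminaries

### 2.1. The Maurer–Cartan test

Let $\mathfrak g,\mathfrak h$ be DGLAs with dg modules $E,E'$. A *morphism of pairs* $(U,S)$ is an $L_\infty$-morphism $U:\mathfrak g\to\mathfrak h$ together with a morphism of $L_\infty$-modules $S:U^*E'\to E$. Its components are
$$U_n:\wedge^n\mathfrak g\to\mathfrak h[1-n]\quad(n\ge1),\qquad S_n:\wedge^n\mathfrak g\otimes E'\to E[-n]\quad(n\ge0).$$

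A *test algebra* is a finite-dimensional graded-commutative dg algebra $\Lambda=\mathbb R\oplus\mathfrak m$, where $\mathfrak m$ is a nilpotent dg ideal. We extend all maps $\Lambda$-multilinearly, with Koszul signs.

Call $\gamma\in(\Lambda\otimes\mathfrak g)^1$ *nilpotent* if all expressions built from our operations that contain sufficiently many copies of $\gamma$ vanish. This holds, for example, if $\gamma\in\mathfrak m\otimes\mathfrak g$. For such $\gamma$, write $\gamma^n$ for $n$ arguments equal to $\gamma$, and put
$$U(\gamma)=\sum_{n\ge1}\frac{U_n(\gamma^n)}{n!},\qquad U'_\gamma=\sum_{n\ge0}\frac{U_{n+1}(\gamma^n,\cdot\,)}{n!},\qquad S_\gamma=\sum_{n\ge0}\frac{S_n(\gamma^n;\cdot\,)}{n!}.$$
The element $\gamma$ is *Maurer–Cartan* (MC) if $d\gamma+\frac12[\gamma,\gamma]=0$. On the algebra or on a module, $d_\gamma$ denotes the total differential plus the action of $\gamma$.

The next lemma is a standard restatement of the definitions.

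**Lemma 1.**

(a) *If $U$ is an $L_\infty$-morphism and $\gamma$ is a nilpotent MC element, then $U(\gamma)$ is MC and $U'_\gamma d_\gamma=d_{U(\gamma)}U'_\gamma$. If $(U,S)$ is a morphism of pairs, then also $d_\gamma S_\gamma=S_\gamma d_{U(\gamma)}$.*

(b) *Conversely, let maps $U_n,S_n$ be given. Suppose that for every test algebra and every MC element $\gamma\in\mathfrak m\otimes\mathfrak g$, the element $U(\gamma)$ is MC and $d_\gamma S_\gamma=S_\gamma d_{U(\gamma)}$. Then $(U,S)$ is a morphism of pairs.*

*Proof.* (a) Put $\gamma$ into all the $\mathfrak g$-arguments of the defining identities (all but one, for $U'_\gamma$), divide by the factorials and sum. The terms containing $d\gamma$ cancel those containing $[\gamma,\gamma]$.

(b) The Chevalley–Eilenberg coalgebra $\operatorname{Sym}(\mathfrak g[1])$ is the union of its nonzero finite-dimensional dg subcoalgebras $Z$. The dual $\Lambda=Z^*$ is a test algebra, and the projection $Z\to\mathfrak g[1]$ is an MC element of $\mathfrak m\otimes\mathfrak g$. For this element, the two hypotheses are the defining identities restricted to $Z$ and to $Z\otimes E'$. ∎

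### 2.2. Kontsevich's theorem

Let $Y$ be an open subset of a Euclidean space with coordinates $x^a$, and put $\partial_a=\partial/\partial x^a$. Regard polyvector fields as functions of the $x^a$ and of odd variables $\psi_a$, where $\psi_a$ stands for the vector field $\partial_a$.

For $n\ge1$ and $m\ge0$, consider distinct points $p_1,\dots,p_n$ in the hyperbolic disk and distinct, cyclically ordered points $q_0,\dots,q_m$ on its boundary. Modulo $PSL_2(\mathbb R)$, these configurations form a connected oriented manifold $\mathcal K_{n,m}$ of dimension $2n+m-2$. For a marked point $v\ne p_i$, let $2\pi\omega_{iv}$ be the differential of the angle at $p_i$ from the geodesic towards $q_0$ to the geodesic towards $v$. In particular $\omega_{iq_0}=0$.

Take polyvector fields $\gamma_1,\dots,\gamma_n$ of total degree $2n+m-2$ in $\psi$, and functions $f_0,\dots,f_m$. Label the factors of
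$$\Phi=\gamma_1\otimes\dots\otimes\gamma_n\otimes f_0\otimes\dots\otimes f_m$$
by $p_1,\dots,p_n,q_0,\dots,q_m$. Let
$$\tau_{iv}=\sum_a(\partial/\partial\psi_a)^{(p_i)}\,\partial_a^{(v)},$$
where a superscript indicates the factor acted on. Let $\operatorname{mult}$ multiply all the factors. Kontsevich's maps are defined by
$$f_0\cdot U_n(\gamma_1,\dots,\gamma_n)(f_1,\dots,f_m)=\varepsilon\int_{\mathcal K_{n,m}}\operatorname{mult}\,\exp\Big(\sum_i\sum_{v\ne p_i}\omega_{iv}\tau_{iv}\Big)\Phi.\tag{3}$$
Sending $q_0$ to $\infty$ and expanding the exponential gives his sum over graphs. In the top-degree part of the integrand, every $\psi$ is differentiated away. The sign $\varepsilon$ depends only on $n$ and the degrees of the $\gamma_i$. We never need its value.

**Kontsevich's theorem** ([K, §§6–7]; for signs see [AMM]). *The integrals converge absolutely, and for a suitable choice of $\varepsilon$ the following hold.*

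- **(K1)** *$U:T(Y)\to D(Y)$ is an $L_\infty$-morphism that commutes with affine changes of coordinates. On $m$-vector fields, $U_1(\xi)(f_1,\dots,f_m)=\pm\frac1{m!}\iota_\xi(df_1\cdots df_m)$. On vector fields, $U_1$ is the identity.*
- **(K2)** *For $n\ge2$, $U_n$ vanishes if all its arguments are vector fields.*
- **(K3)** *For $n\ge2$, $U_n$ vanishes if one of its arguments is a linear vector field.*

A constant vector field is the difference of a linear field and one of its translates. By translation invariance, (K3) therefore holds for constant fields too.

## 3. The local theorem

**Proposition.** *For open $X\subset\mathbb R^N$, Kontsevich's morphism extends to a morphism of pairs $(U,S)$, with $S:U^*C(X)\to\Omega(X)$, such that:*

- **(S1)** *Each $S_n$ is a $GL_N$-equivariant polydifferential operator with constant coefficients, independent of $X$.*
- **(S2)** *For every $m$-vector field $\xi$, $\ \iota_\xi S_0(a_0\otimes\dots\otimes a_m)=(-1)^ma_0\,U_1(\xi)(a_1,\dots,a_m)$.*
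- **(S3)** *$S_n(\gamma_1,\dots,\gamma_n;\cdot\,)=0$ if some $\gamma_i$ is a linear vector field.*

The proof occupies this section.

### 3.1. One more variable

Add a coordinate $s=x^0$. Put $B=C^\infty(X)[e^s]$ and $B_c=C_c^\infty(X)[e^s]$. Let $\widetilde T$ and $\widetilde D$ be the polyvector fields and polydifferential operators on $\mathbb R\times X$ with coefficients in $B$. Kontsevich's morphism in dimension $N+1$ restricts to $U:\widetilde T\to\widetilde D$.

Define $I:B_c\to\mathbb R$ and operators $\delta_a$ by
$$I\Big(\sum_jg_je^{js}\Big)=\int_Xg_1\,dx,\qquad \delta_0=\partial_0-1,\qquad\delta_a=\partial_a\quad(a\ge1).$$
Then $I\circ\delta_a=0$ for all $a$. The operator
$$\operatorname{div}=\sum_{a=0}^N\delta_a\frac{\partial}{\partial\psi_a}$$
is the divergence for the volume form $e^{-s}ds\,dx$. So it squares to zero, and its kernel is closed under the Schouten bracket.

For $\gamma,\eta\in T(X)$ we have
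$$\operatorname{div}(\gamma+\psi_0\eta)=\operatorname{div}\gamma-\eta-\psi_0\operatorname{div}\eta.$$
Hence $\gamma$ has exactly one divergence-free lift that is independent of $s$, namely
$$\tilde\gamma=\gamma+\psi_0\operatorname{div}\gamma.$$
On fields independent of $s$, setting $\psi_0=0$ is a Lie homomorphism to $T(X)$. We have just seen that it is bijective on the divergence-free ones. Its inverse $\gamma\mapsto\tilde\gamma$ is therefore a Lie homomorphism $T(X)\to\widetilde T$.

If all factors of $\Phi$ are independent of $s$, then the $a=0$ summand of each $\tau_{iv}$ acts by zero, and terms containing $\psi_0$ do not contribute to (3). Thus
$$U_n(\tilde\gamma_1,\dots,\tilde\gamma_n)=U_n(\gamma_1,\dots,\gamma_n)\quad\text{on arguments from }C^\infty(X).\tag{4}$$

### 3.2. Cyclicity

For $P\in\widetilde D$ with $m$ arguments, put
$$\phi_P(f_0,\dots,f_m)=I\big(f_0P(f_1,\dots,f_m)\big).$$
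Here all $f_j$ lie in $B$ and at least one lies in $B_c$. Call $P$ *cyclic* if
$$\phi_P(f_0,\dots,f_m)=(-1)^m\phi_P(f_1,\dots,f_m,f_0).$$
For example, $\mu$ is cyclic.

**Lemma 2.** *If $\gamma_1,\dots,\gamma_n\in\widetilde T$ are divergence-free, then $P=U_n(\gamma_1,\dots,\gamma_n)$ is cyclic.*

*Proof.* We may assume $m\ge1$. Put $\sigma_i=\sum_{v\ne p_i}\tau_{iv}$. By the Leibniz rule, for any tensor $\Psi$,
$$\operatorname{mult}(\sigma_i\Psi)=\sum_a\delta_a\operatorname{mult}\big((\partial/\partial\psi_a)^{(p_i)}\Psi\big)-\operatorname{mult}\big(\operatorname{div}^{(p_i)}\Psi\big).$$
Let $\Psi$ be the result of applying $2n+m-3$ of the operators $\tau$ to $\Phi$. The last term then vanishes, because $\operatorname{div}^{(p_i)}$ anticommutes with every $\tau$ and kills $\Phi$. Since $I\circ\delta_a=0$, we get $I(\operatorname{mult}(\sigma_i\Psi))=0$.

Now apply $I$ to (3). By the previous paragraph, the result does not change if we multiply the exponential by $\exp(-\sum_i\omega_{iq_1}\sigma_i)$. This replaces each $\omega_{iv}$ by $\omega_{iv}-\omega_{iq_1}$, so that all angles are measured from $q_1$ instead of $q_0$. The new integrand is therefore the integrand of $\phi_P(f_1,\dots,f_m,f_0)$, pulled back by the relabelling
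$$(q_0,\dots,q_m)\mapsto(q_1,\dots,q_m,q_0).$$

This relabelling multiplies the orientation of $\mathcal K_{n,m}$ by $(-1)^m$. Indeed, put $p_1$ at the centre of the disk, so that only rotations remain to be divided out. The relabelling commutes with rotations and cyclically permutes the $m+1$ angular coordinates of the $q_j$. ∎

### 3.3. The actions are transposes of the brackets

A *test chain* is a linear combination of tensors $c=a_0\otimes\dots\otimes a_m$ with $a_j\in C^\infty(X)$ and $a_0$ compactly supported. Test chains are stable under (2). For such $c$, and for a compactly supported form $\alpha$ on $X$, define
$$\langle\zeta,\alpha\rangle=I(\iota_\zeta\alpha),\qquad\langle Q,c\rangle=(-1)^mI\big(a_0Q(a_1,\dots,a_m)\big)\qquad(\zeta\in\widetilde T,\ Q\in\widetilde D).$$
Here $m$-vector fields pair only with $m$-forms, and $c$ pairs only with operators having $m$ arguments.

**Lemma 3.** *Let $\gamma\in T(X)$, and let $P\in\widetilde D$ be cyclic with coefficients independent of $s$. Then*
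$$\langle[\tilde\gamma,\zeta],\alpha\rangle+(-1)^{|\gamma||\zeta|}\langle\zeta,L_\gamma\alpha\rangle=0,\tag{5}$$
$$\langle[P,Q],c\rangle+(-1)^{|P||Q|}\langle Q,R_Pc\rangle=0.\tag{6}$$

*Proof of (5).* Let $k=|\gamma|$ and $l=|\zeta|$. We may assume that $\beta=\iota_\zeta\alpha$ is a $k$-form. Since $\alpha$ comes from $X$, we have $L_{\tilde\gamma}\alpha=L_\gamma\alpha$. So (1) gives
$$\iota_{[\tilde\gamma,\zeta]}\alpha+(-1)^{kl}\iota_\zeta L_\gamma\alpha=(-1)^kL_{\tilde\gamma}\beta=\iota_{\tilde\gamma}d\beta=\pm\Big(\sum_a\delta_a\big(\iota_{\partial\tilde\gamma/\partial\psi_a}\beta\big)-\iota_{\operatorname{div}\tilde\gamma}\beta\Big).$$
The functional $I$ kills the right side, because $I\circ\delta_a=0$ and $\operatorname{div}\tilde\gamma=0$.

*Proof of (6).* Let $k=|P|$, $l=|Q|$ and $m=k+l+1$. Write $(\cdot\,,\cdot)$ for the second pairing without its sign. The first sum in (2) contributes $(-1)^k(Q\bullet P,c)$ to $(Q,R_Pc)$.

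In the $r$-th term of the second sum we have $j=l+r+1$. Put $h=Q(a_{r+1},\dots,a_j)$. This term contributes
$$(-1)^{m(l+r)}\phi_P(h,a_{j+1},\dots,a_m,a_0,\dots,a_r).$$
By cyclicity, moving the last $r+1$ arguments to the front costs the sign $(-1)^{(k+1)(r+1)}$. Since
$$m(l+r)+(k+1)(r+1)\equiv rl+kl+k+1\pmod2,$$
the second sum contributes $-(-1)^{kl+k}(P\bullet Q,c)$.

Altogether $(Q,R_Pc)=-(-1)^{kl+k}([P,Q],c)$. Multiplying by $(-1)^{m-k}$ gives (6). ∎

### 3.4. Proof of the Proposition

Define $S$ as the transpose of the derivative of $U$ at the lift:
$$\boxed{\ \langle\zeta,S_\gamma c\rangle=\langle U'_{\tilde\gamma}\zeta,c\rangle\quad\text{for all }\zeta\in\widetilde T.\ }\tag{7}$$
In components, with $e=\sum_i(|\gamma_i|-1)$, this means
$$\langle\zeta,S_n(\gamma_1,\dots,\gamma_n;c)\rangle=(-1)^{e|\zeta|}\langle U_{n+1}(\tilde\gamma_1,\dots,\tilde\gamma_n,\zeta),c\rangle.\tag{8}$$

**$S$ is well defined.** The space $\widetilde T$ is spanned by the fields $e^{js}\psi_0\xi$ and $e^{js}\xi$ with $\xi\in T(X)$. There are three cases.

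- For $\zeta=e^{js}\psi_0\xi$, the left side of (8) is zero for every form on $X$. The right side is zero too. In (3), the factor $\psi_0$ of $\zeta$ can be removed only by applying $\partial_0$ to another factor of $\Phi$, and all other factors are independent of $s$.
- For $\zeta=e^{js}\xi$ with $j\ne1$, both sides are $I$ of an element of $e^{js}C_c^\infty(X)$, hence zero.
- For $\zeta=e^s\xi$, the right side is the integral over $X$ of a constant-coefficient polydifferential expression in the $\gamma_i$, $\xi$ and $a_0,\dots,a_m$. Integrate by parts to remove all derivatives from $\xi$. The result is $\int_X\iota_\xi\alpha\,dx$ for a unique compactly supported form $\alpha$. We set $S_n(\gamma_1,\dots,\gamma_n;c)=\alpha$.

Thus $S_n$ is a constant-coefficient polydifferential operator, independent of $X$. It involves only the jet of $c$ along the diagonal, so the same formula defines it on all of $C(X)$.

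**Properties (S1)–(S3).** For $g\in GL_N$, the map $(s,x)\mapsto(s,gx)$ commutes with $U$ and with the lift. It multiplies both pairings by $|\det g|$. This proves (S1). For $n=0$ no derivative falls on $\xi$, which gives (S2). If $v$ is a linear vector field, then $\tilde v=v+(\operatorname{div}v)\partial_0$ is a linear field plus a constant field. So (K3) gives (S3).

**$(U,S)$ is a morphism of pairs.** Let $\gamma\in\mathfrak m\otimes T(X)$ be MC. Then $\tilde\gamma$ is MC, because the lift is a Lie homomorphism. By Lemma 2, $\mu+U(\tilde\gamma)$ is a $\Lambda$-linear combination of cyclic operators with coefficients independent of $s$. By (4), it acts on test chains as $\mu+U(\gamma)$.

Write $d_\Lambda$ for the differential of $\Lambda$. Lemma 3 now gives
$$\begin{aligned}d_\Lambda\langle\zeta,\alpha\rangle&=\langle d_{\tilde\gamma}\zeta,\alpha\rangle+(-1)^{|\zeta|}\langle\zeta,d_\gamma\alpha\rangle,\\ d_\Lambda\langle Q,c\rangle&=\langle d_{U(\tilde\gamma)}Q,c\rangle+(-1)^{|Q|}\langle Q,d_{U(\gamma)}c\rangle.\end{aligned}$$
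Take $\alpha=S_\gamma c$ and $Q=U'_{\tilde\gamma}\zeta$. The left sides agree by (7). The first terms on the right agree by (7) and Lemma 1(a). So the last terms agree, and by (7) again,
$$\langle\zeta,d_\gamma S_\gamma c\rangle=\langle\zeta,S_\gamma d_{U(\gamma)}c\rangle\quad\text{for all }\zeta.$$
A form is determined by its pairings, so $d_\gamma S_\gamma c=S_\gamma d_{U(\gamma)}c$ for test chains.

At a point $x$, both sides of this identity depend only on a finite jet of $c$ at $(x,\dots,x)$. Test chains realize every such jet, so the identity holds for all chains. Lemma 1(b) finishes the proof. ∎

## 4. Proof of the Theorem

### 4.1. The middle terms and the outer arrows

Let $F$ be one of $T,\Omega,D,C$. Then $F(M)$ is the space of sections of a graded vector bundle on $M$, with fibres $F_z$. In each degree, the bundle $D$ is a union of bundles of finite rank, filtered by order. The bundle $C$ is its dual under the pointwise pairing $a_0Q(a_1,\dots,a_m)$. The differentials $\partial_H$ and $b$ are bundle maps, and they are transposes of each other up to sign. By (K1) and (S2), the same holds for $U_1$ and $S_0$, whose formulas involve no coordinates.

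Write $(x,z)$ for a point of $M\times M$. For an open neighbourhood $O$ of the diagonal, consider the smooth sections over $O$ of the bundle with fibre
$$\wedge^\bullet T_x^*M\otimes F_z.$$
These are differential forms in $x$ whose values are objects of type $F$ in the variable $z$. Let $F^\Delta$ be the direct limit of these spaces as $O$ shrinks.

Brackets and actions are taken in the variable $z$, linearly over forms in $x$. The differential is that of $F$ plus the de Rham differential $d_x$ in $x$. We put
$$(\mathcal L_1,\mathcal M_1)=(T^\Delta,\Omega^\Delta),\qquad(\mathcal L_2,\mathcal M_2)=(D^\Delta,C^\Delta).$$
The four outer arrows $F(M)\to F^\Delta$ are the inclusions of the $0$-forms that are independent of $x$. They preserve differentials, brackets and actions by definition.

**Lemma 4.**

(a) *The maps $F(M)\to F^\Delta$ are quasi-isomorphisms.*

(b) *The maps $U_1:(T^\Delta,0)\to(D^\Delta,\partial_H)$ and $S_0:(C^\Delta,b)\to(\Omega^\Delta,0)$ are quasi-isomorphisms.*

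*Proof.* (a) Write $x=\exp_zu$ with $u\in T_zM$, and choose an auxiliary Riemannian metric. The neighbourhoods $O$ whose slice at each $z$ is a ball about $u=0$ are cofinal. On such a slice, $d_x$ is the de Rham differential of a ball, with coefficients in the fixed space $F_z$. The radial homotopy of the Poincaré lemma contracts this complex onto the constants. This homotopy is smooth in $z$ and anticommutes with the bundle maps $\partial_H$ and $b$.

(b) Put $V=T_zM$. Normal coordinates at $z$ identify $(D_z,\partial_H)$, smoothly in $z$, with the complex $\bigoplus_m(\operatorname{Sym}V)^{\otimes m}$ of constant-coefficient operators on $V$. Up to signs, this is the graded dual of the bar complex of $\operatorname{Sym}V^*$ with trivial coefficients. By the Koszul resolution, the antisymmetrization map $U_1$ from $\wedge V$ to this complex is a quasi-isomorphism.

The complex splits by total order into complexes of finite-dimensional tensor representations of $GL(V)$. These representations are completely reducible. So $U_1$ has a homotopy inverse and homotopies that are $GL(V)$-equivariant and preserve the order.

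Hence $U_1$ is a homotopy equivalence of complexes of bundles on $M$, and so is its transpose $S_0$. These bundle maps and homotopies act on the spaces $F^\Delta$, which proves (b). ∎

### 4.2. The middle arrows

Take $O$ so small that $\exp_x^{-1}z$ is defined and smooth on it. Let $W\subset M$ be a chart with coordinates $x^i$. On $O\cap(W\times M)$, define $y=y(x,z)\in\mathbb R^N$ by
$$z=\exp_x\Big(\sum_ay^a\frac{\partial}{\partial x^a}\Big).$$
In the coordinates $(x,y)$, our sections are forms in $x$ whose values are objects on open subsets of $\mathbb R^N$.

Let $d_0$ be the de Rham differential in $x$ at fixed $y$. Recall that $d_x$ is taken at fixed $z$. By the chain rule,
$$d_x=d_0+\operatorname{Lie}_\theta,\qquad\theta=\sum_{i,a}dx^i\,\frac{\partial y^a(x,z)}{\partial x^i}\,\frac{\partial}{\partial y^a}.\tag{9}$$
The Lie derivative $\operatorname{Lie}_\theta$ is $[\theta,\cdot\,]$ on $T$ and $D$, it is $L_\theta$ on $\Omega$, and it is $R_\theta$ on $C$. Applying $d_x^2=0$ to functions gives $d_0\theta+\frac12[\theta,\theta]=0$.

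Apply the maps $U_n,S_n$ of the Proposition in the variable $y$, linearly over forms in $x$. They have constant coefficients, so they commute with $d_0$. They therefore form a morphism of pairs when $d_0$ is used in place of $d_x$. Define
$$U_n^\theta=\sum_{j\ge0}\frac1{j!}U_{j+n}(\theta^j,\dots)\quad(n\ge1),\qquad S_n^\theta=\sum_{j\ge0}\frac1{j!}S_{j+n}(\theta^j,\dots)\quad(n\ge0).\tag{10}$$
The sums stop at $j=N$, because $\theta$ is a $1$-form in $x$.

**They form a morphism of pairs for $d_x$.** Let $\gamma$, with coefficients in $\mathfrak m$, be MC for $d_x$. By (9), $\theta+\gamma$ is a nilpotent MC element for $d_0$. By (K1) and (K2) we have $U(\theta)=\theta$, so
$$U(\theta+\gamma)=\theta+U^\theta(\gamma),\qquad S_{\theta+\gamma}=S^\theta_\gamma.$$
Apply Lemma 1(a) to $\theta+\gamma$ and use (9). We find that $U^\theta(\gamma)$ is MC for $d_x+\partial_H$, and that
$$(d_x+L_\gamma)\,S^\theta_\gamma=S^\theta_\gamma\,(d_x+b+R_{U^\theta(\gamma)}).$$
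By Lemma 1(b), $(U^\theta,S^\theta)$ is a morphism of pairs.

**They do not depend on the chart.** Another chart gives $y'=g(x)y$ with $g(x)\in GL_N$. By equivariance, the maps $U_n$ and $S_n$ do not change. The form $\theta$ changes by
$$\sum_a(g^{-1}dg\cdot y)^a\,\frac{\partial}{\partial y^a},$$
which is a $1$-form with values in linear vector fields. By (K3) and (S3), this does not change (10). So the maps (10) glue over $O$. They commute with shrinking $O$, and hence define a morphism of pairs
$$U^\theta:T^\Delta\to D^\Delta,\qquad S^\theta:(U^\theta)^*C^\Delta\to\Omega^\Delta.$$

**They are quasi-isomorphisms.** Filter by form degree in $x$. This filtration is finite. On the associated graded complexes, $d_x$ disappears, and $U_1^\theta$ and $S_0^\theta$ become $U_1$ and $S_0$. These are quasi-isomorphisms by Lemma 4(b). Hence so are $U_1^\theta$ and $S_0^\theta$.

**Functoriality.** The terms $F^\Delta$ and the outer arrows depend only on $M$. The middle arrows depend only on the exponential map of $\nabla$. A diffeomorphism of pairs $(M,\nabla)$ intertwines the exponential maps, so it commutes with the whole diagram. This proves the Theorem. ∎

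**Remark.** Besides jets, [D] considers two other models of chains: all smooth functions on $M^{m+1}$, and their germs along the diagonal. Taking jets maps each of them naturally to $C(M)$, as a $D(M)$-module. These maps are quasi-isomorphisms, because the Hochschild–Kostant–Rosenberg map to $\Omega(M)$ is a quasi-isomorphism for all three models [Te]. Composing with $C(M)\to C^\Delta$ gives the Theorem for these models too, exactly as in [D].

## References

- [AMM] D. Arnal, D. Manchon, M. Masmoudi, *Choix des signes pour la formalité de M. Kontsevich*, Pacific J. Math. 203 (2002); arXiv:math/0003003.
- [B] A. Biggs, *The existence of a canonical lifting of even Poisson structures to the algebra of densities*, arXiv:1306.1696.
- [CF] A. Cattaneo, G. Felder, *On the globalization of Kontsevich's star product and the perturbative Poisson sigma model*, arXiv:hep-th/0111028.
- [CFW] A. Cattaneo, G. Felder, T. Willwacher, *On $L_\infty$-morphisms of cyclic chains*, arXiv:0812.5056.
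- [CRV] D. Calaque, C. Rossi, M. Van den Bergh, *Căldăraru's conjecture and Tsygan's formality*, arXiv:0904.4890.
- [D] V. Dolgushev, *A proof of Tsygan's formality conjecture for an arbitrary smooth manifold*, PhD thesis, MIT, 2005; arXiv:math/0504420. See also Adv. Math. 200 (2006), 51–101.
- [DTT] V. Dolgushev, D. Tamarkin, B. Tsygan, *Formality of the homotopy calculus algebra of Hochschild (co)chains*, arXiv:0807.5117. See also their survey, arXiv:0901.0069.
- [FS] G. Felder, B. Shoikhet, *Deformation quantization with traces*, arXiv:math/0002057.
- [K] M. Kontsevich, *Deformation quantization of Poisson manifolds*, Lett. Math. Phys. 66 (2003), 157–216.
- [KV] H. Khudaverdian, Th. Voronov, *Geometric constructions on the algebra of densities*, arXiv:1310.0784.
- [LS] H.-Y. Liao, M. Stiénon, *Formal exponential map for graded manifolds*, arXiv:1508.02780.
- [LSX] H.-Y. Liao, M. Stiénon, P. Xu, *Duflo–Kontsevich-type isomorphisms for Tamarkin–Tsygan calculi of dg manifolds*, arXiv:2608.07362.
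- [Sh] B. Shoikhet, *A proof of the Tsygan formality conjecture for chains*, Adv. Math. 179 (2003); arXiv:math/0010321.
- [Te] N. Teleman, *Microlocalisation de l'homologie de Hochschild*, C. R. Acad. Sci. Paris 326 (1998), 1261–1264.
- [Ts] B. Tsygan, *Formality conjecture for chains*, arXiv:math/9904132.
- [W] T. Willwacher, *Formality of cyclic chains*, arXiv:0804.3887.
- [WC] T. Willwacher, D. Calaque, *Formality of cyclic cochains*, arXiv:0806.4095.
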